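\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\bn}{\bar{\mathfrak{n}}}
\newcommand{\bu}{\bar{\mathfrak{u}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Presentations of principal subspaces]
{Presentations of the principal subspaces of all the standard modules
for the untwisted and twisted affine Lie algebras}
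\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove presentations of the principal subspaces of all the standard
modules for all the affine Lie algebras, untwisted or twisted. This
extends the theorem of Calinescu, Lepowsky and Milas on level one
modules of types $A$, $D$ and $E$, and in type $A$ it proves a
conjecture of Sadowski. The result holds for any extremal vector and
for the nilradical of any parabolic subalgebra, so it also covers the
subspaces of Feigin-Stoyanovsky type. We deduce exact sequences in all
types, and for $A_2^{(2)}$ a complete system of $q$-difference
equations together with monomial bases. The method is a reduction to
rank one by means of Demazure modules.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the problem treated by Calinescu, Lepowsky and
Milas in \cite{CalLM3}. They found the defining relations of the
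Feigin-Stoyanovsky principal subspaces \cite{FS} of the level one
standard modules of untwisted types $A$, $D$ and $E$. Our purpose is
to remove the restrictions on the type, the level and the highest
weight.

We first describe the answer for the untwisted affinization of a simple
Lie algebra $\g$. Let $\mathfrak n\subset\g$ be the span of the root
vectors $x_\alpha$, $\alpha\in\Delta_+$. Put
$\bn=\mathfrak n\otimes\C[t,t^{-1}]$ and
$\bn_+=\mathfrak n\otimes\C[t]$. For a standard module $L(\Lambda)$ of
level $k>0$, the principal subspace $W(\Lambda)$ is the image of
\[
f_\Lambda:U(\bn)\longrightarrow L(\Lambda),\qquad
a\mapsto a\cdot v_\Lambda .
\]
Let $k_\alpha=2k/\langle\alpha,\alpha\rangle$, where long roots have
square length $2$, and let $R^i_m$ be the coefficient of $z^m$ in
$\big(\sum_{j>0}x_{\alpha_i}(-j)z^j\big)^{k_{\alpha_i}+1}$. We prove
that
\begin{equation}\label{intro}
\Ker f_\Lambda=U(\bn)\bn_++\sum_{i,m}U(\bn)R^i_m+
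\sum_{\alpha\in\Delta_+}U(\bn)\,
x_\alpha(-1)^{k_\alpha+1-\langle\Lambda,\alpha^\vee\rangle}.
\end{equation}
For $\g=\mathfrak{sl}(l+1)$ this is the conjecture stated by Sadowski
in Section 3 of \cite{S2}.

Our results are the following:

\begin{itemize}
\item[(a)] A presentation of $W(\Lambda)$ for every standard module of
every affine Lie algebra, untwisted or twisted (Theorem
\ref{principal}).

\item[(b)] More generally, a presentation of the subspace generated
from any extremal vector by the affinized nilradical of any parabolic
subalgebra (Theorem \ref{main}).

\item[(c)] For untwisted types $A$, $D$ and $E$, an irredundant set of
relations in the last sum of (\ref{intro}) (Corollary \ref{minimal}).

\item[(d)] Exact sequences in all types (Theorem \ref{exact}), and
recursions and monomial bases for the principal subspaces of all the
standard $A_2^{(2)}$-modules (Corollary \ref{basis}).
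\end{itemize}

Formula (\ref{intro}) was known for all $\Lambda$ when
$\g=\mathfrak{sl}(2)$ (see \cite{FS}, \cite{CalLM1}, \cite{CalLM2}) and
when $\g=\mathfrak{sl}(3)$ (see \cite{FFJMM}, \cite{S1}). In higher
rank and level, presentations have been derived from quasi-particle
bases of the kind constructed by Georgiev \cite{G}. This was done by
Sadowski \cite{S2} in type $A$, and by Butorac and Ko\v zi\'c
\cite{BK1} for $k\Lambda_0$ in all untwisted types and for rectangular
weights in types $D$ and $E$. These bases concern the rectangular
weights $k_0\Lambda_0+k_j\Lambda_j$, where $\Lambda_j$ has level one.
For such weights the relations attached to nonsimple roots play no
role.

In the twisted case, presentations are known for basic modules (see
for instance \cite{CalLM4}, \cite{PS}) and for certain higher level
$A_2^{(2)}$-modules \cite{CPS}. Quasi-particle bases for vacuum and
rectangular weights are given in \cite{BS}, \cite{Ta} and \cite{BK2}.
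When the nilradical in (b) is abelian, one obtains the subspaces of
Feigin-Stoyanovsky type introduced by Primc \cite{P}. For these,
Trup\v cevi\'c found bases in type $A$ \cite{T1} and presentations in
type $C$ \cite{T2}; for spanning sets in type $D_4$ see \cite{BJT}. To
our knowledge, (a) and (b) were open for general highest weights beyond
such special families.

The proof exhausts the subspace by Demazure modules, in keeping with
the geometric picture of \cite{FS}. By work of Joseph \cite{J}, Polo
\cite{Po} and Mathieu \cite{M}, a Demazure module is defined by powers
of root vectors. These relations, however, generate over a Borel
subalgebra that is not contained in $\bn$. So one meets the difficulty
pointed out in the introduction of \cite{CalLM3}: the remaining
operators might produce new relations inside $U(\bn)$. We show that
only two kinds of roots are needed. The relations of the first kind are
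annihilated by the opposite nilradical. From those of the second kind
it produces only relations belonging to subalgebras of type $A_1^{(1)}$
or $A_2^{(2)}$. Related reductions of the Demazure relations are due to
Chari-Venkatesh \cite{CV} and Kus-Venkatesh \cite{KV}. For $A_1^{(1)}$
we quote \cite{CalLM2}, and for $A_2^{(2)}$ we adapt the minimal
counterexample argument of \cite{CalLM1}--\cite{CalLM3}.

No basis or fermionic formula is used. Unlike \cite{CalLM3}, however,
we rely on geometry, namely on the normality of Schubert varieties and
the Borel-Weil theorem for them. We do not obtain closed formulas for
the graded dimensions in general.

\section{Preliminaries}

The structure theory used here is in Chapters 6--10 of \cite{K}. Let
$\g$ be a finite-dimensional complex simple Lie algebra with Cartan
subalgebra $\mathfrak h$, and let $\sigma$ be a diagram automorphism of
order $r\in\{1,2,3\}$. Put $\zeta=e^{2\pi i/r}$ and let $\g_{(m)}$ be
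the $\zeta^m$-eigenspace of $\sigma$. Every affine Lie algebra has the
form
\[
\tg=\bigoplus_{m\in\Z}\g_{(m)}\otimes t^m\oplus\C K\oplus\C d ,
\]
with $K$ the canonical central element. Let $\Delta\supset\Delta_+$ be
the roots and the positive roots of $\g_{(0)}$, with simple roots
$\alpha_1,\dots,\alpha_l$. An element $\gamma=\bar\gamma+m\delta$ of
the root lattice of $\tg$ has \emph{finite part} $\bar\gamma$ and
\emph{degree} $m$. The positive roots of $\tg$ are those of positive
degree and those in $\Delta_+$. For each real root $\gamma$ we fix a
root vector $x_\gamma$.

Call $\alpha\in\Delta$ \emph{exceptional} if $2\alpha$ is the finite
part of a root. This happens only for the short roots in type
$A_{2l}^{(2)}$. Let $\Phi_\alpha$ be the set of roots with finite part
$\alpha$ or $2\alpha$. These sets partition the real roots. Each
$\gamma\in\Phi_\alpha$ is a positive multiple of $\alpha+s\delta$ for a
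unique $s$, its \emph{slope}. The slope maps $\Phi_\alpha$ bijectively
onto $\frac12\Z$ if $\alpha$ is exceptional, and onto $\Z$ or $r\Z$
otherwise. An element $y$ of the Weyl group $\mathcal W$ of $\tg$ acts
on finite parts by an element $\bar y$ of the Weyl group of $\Delta$.
It maps $\Phi_\alpha$ onto $\Phi_{\bar y\alpha}$, preserving the order
of the slopes. Set
\[
\bn_\alpha=\bigoplus_{\gamma\in\Phi_\alpha}\C x_\gamma,\qquad
\bn=\bigoplus_{\alpha\in\Delta_+}\bn_\alpha=\bn_-\oplus\bn_+,
\]
where $\bn_-$ and $\bn_+$ are the parts of negative and of nonnegative
degree.

Let $\alpha\in\Delta_+$. The roots of $\g$ that restrict to $\alpha$
form a $\sigma$-orbit. This orbit generates a root system of type $A_2$
if $\alpha$ is exceptional, and of type $A_1$ or $A_1^r$ otherwise.
Accordingly, $\bn_{\pm\alpha}$ and $d$ generate an affine Lie algebra
$\tg_\alpha$ of type $A_2^{(2)}$ or $A_1^{(1)}$. A standard
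$\tg$-module of level $k$ is a direct sum of standard
$\tg_\alpha$-modules of level $k_\alpha$. Here $k_\alpha$ is as in the
Introduction if $r=1$, and $k_\alpha=k$ if $r>1$. Choose a root vector
$e_\alpha\in\g$ for one root of the orbit, and set
\[
x_\alpha(m)=\sum_{j=0}^{r-1}\zeta^{-jm}\sigma^j(e_\alpha)\otimes t^m,
\qquad x_\alpha(z)=\sum_{m\in\Z}x_\alpha(m)z^{-m}.
\]
For $h\in\mathfrak h\cap\g_{(m)}$ we have
\begin{equation}\label{heis}
[h\otimes t^m,x_\alpha(z)]\in\C\,z^mx_\alpha(z).
\end{equation}

A module is \emph{restricted} if each vector is annihilated by all the
root vectors of sufficiently large degree. On a restricted
$\bn_\alpha$-module we define series $X_{\alpha,n}(z)$ as follows. If
$\alpha$ is not exceptional, then $\bn_\alpha$ is abelian and we put
$X_{\alpha,n}(z)=x_\alpha(z)^n$. If $\alpha$ is exceptional, then
\begin{equation}\label{bracket}
[x_\alpha(i),x_\alpha(j)]=(-1)^iy_\alpha(i+j),
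\end{equation}
where $y_\alpha(m)=-2[e_\alpha,\sigma e_\alpha]\otimes t^m$ for odd
$m$, and $y_\alpha(m)=0$ for even $m$. The $y_\alpha(m)$ are central in
$\bn_\alpha$. By (\ref{bracket}) we have
$(z_1+z_2)[x_\alpha(z_1),x_\alpha(z_2)]=0$, and we put
\[
X_{\alpha,n}(z)=\Big(\prod_{a<b}\frac{z_a+z_b}{2z}\;
x_\alpha(z_1)\cdots x_\alpha(z_n)\Big)\Big|_{z_1=\dots=z_n=z}.
\]
The substitution is legitimate. Indeed, the product is symmetric, so on
any vector it is truncated from below in every variable. In both cases
\begin{equation}\label{higher}
X_{\alpha,n}(z)v=0\quad\text{implies}\quad X_{\alpha,n+1}(z)v=0 .
\end{equation}

Fix a dominant integral weight $\Lambda$ of level $k>0$ and an element
$w\in\mathcal W$. Let $\mu=w\Lambda$, and let $v_\mu\in L(\Lambda)$ be
a nonzero vector of weight $\mu$, an \emph{extremal vector}. A root
$\gamma$ is \emph{$w$-positive} or \emph{$w$-negative} according to the
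sign of $w^{-1}\gamma$. The $w$-positive root spaces annihilate
$v_\mu$. For a real root $\gamma$ put
\[
n_\gamma=n_\gamma(\mu)=\max(0,-\langle\mu,\gamma^\vee\rangle).
\]
Then $x_\gamma^{n_\gamma+1}v_\mu=0$. If $\gamma$ is $w$-negative, then
$x_\gamma^{n_\gamma}v_\mu$ is an extremal vector of weight
$s_\gamma\mu$. For $\alpha\in\Delta_+$ let $\gamma_\alpha$ be the
$w$-negative root of greatest slope in $\Phi_\alpha$. All the roots of
smaller slope are also $w$-negative.

Fix also a proper subset $J$ of $\{1,\dots,l\}$. A root of $\tg$, real
or imaginary, is a \emph{Levi root} if its finite part is in the span
of the $\alpha_j$, $j\in J$. Let $\Delta^J$ consist of the elements of
$\Delta_+$ that are not Levi roots, and set
\[
\Phi=\bigcup_{\alpha\in\Delta^J}\Phi_\alpha,\qquad
\bu=\bigoplus_{\alpha\in\Delta^J}\bn_\alpha,\qquad
W^J(\mu)=U(\bu)\cdot v_\mu .
\]
Let $E^J$ be the set of those $\alpha\in\Delta^J$ that span extreme
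rays of the convex cone generated by $\Delta^J$.

\begin{remark}
If $J=\emptyset$, then $\bu=\bn$ and
$E^J=\{\alpha_1,\dots,\alpha_l\}$, and we write $W(\mu)$ for
$W^J(\mu)$. The principal subspace is $W(\Lambda)$. At level one in
untwisted types $A$, $D$, $E$, the spaces $W(\mu)$ are the
principal-like subspaces of \cite{CalLM3}.
\end{remark}

Let $\bu_w$ be the sum of the $w$-positive root spaces in $\bu$, and
let $\fl_w$ be the sum of the $w$-positive Levi root spaces. Define
\[
M_w=U(\bu)/U(\bu)\bu_w ,
\]
with generator $\one$. The algebra $\fl_w$ normalizes $\bu$ and
$\bu_w$, so it acts on $M_w$ with $\fl_w\cdot\one=0$. We have a
surjection of $(\bu\oplus\fl_w)$-modules
\[
\pi:M_w\longrightarrow W^J(\mu),\qquad \one\mapsto v_\mu .
\]
We grade $M_w$ by the root lattice, with $\one$ of weight $0$. The
ordered monomials in the $w$-negative root vectors of $\bu$ give a
basis of $M_w$. Two facts follow:
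\begin{itemize}
\item[(W1)] The weights of $M_w$ with a given finite part have degrees
bounded above. In particular, $M_w$ is restricted.
\item[(W2)] Every weight $\nu\alpha+m\delta$ of
$M_{w,\alpha}=U(\bn_\alpha)\cdot\one$ satisfies $m\le s\nu$, where $s$
is the slope of $\gamma_\alpha$.
\end{itemize}

\section{Relations and morphisms}

Put
\[
R_\alpha(z)=X_{\alpha,k_\alpha+1}(z).
\]
Let $I$ be the $(\bu\oplus\fl_w)$-submodule of $M_w$ generated by
\begin{align}
&\text{the coefficients of }R_\alpha(z)\one,&&\alpha\in E^J,
\label{rel1}\\
&\text{the vectors }x_{\gamma_\alpha}^{\,n_{\gamma_\alpha}+1}\one,
&&\alpha\in\Delta^J.\label{rel2}
\end{align}

\begin{lemma}\label{easy}
Each $R_\alpha(z)$ vanishes on $L(\Lambda)$. Hence $I\subset\Ker\pi$.
\end{lemma}

\begin{proof}
We may assume that $\tg=\tg_\alpha$. For $A_1^{(1)}$ the assertion is
the classical relation $x_\alpha(z)^{k+1}=0$ of \cite{LP}.

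For $A_2^{(2)}$, let $L=L(\Lambda')$ be the level one module. In its
twisted vertex operator construction \cite{L}, the series
$(z_1+z_2)x_\alpha(z_1)x_\alpha(z_2)$ is, up to a monomial factor,
$(z_1-z_2)^2$ times a normally ordered product. Thus
$X_{\alpha,2}(z)=0$ on $L$ (cf. Theorem 5.3 of \cite{CalLM4}). The
module $L\otimes L$ has a highest weight vector of weight
$2\Lambda'-\alpha$, which is the other fundamental weight modulo
$\C\delta$. So, up to a shift of $d$, every standard module of level
$k$ embeds in $L^{\otimes k}$. On $L^{\otimes k}$ the series
$X_{\alpha,k+1}(z)$ is a linear combination of the series
$X_{\alpha,n_1}(z)\otimes\dots\otimes X_{\alpha,n_k}(z)$ with
$\sum n_j=k+1$. Some $n_j$ is at least $2$, so each term vanishes by
(\ref{higher}).
\end{proof}

An element of a finite set $S$ of roots will be called \emph{extreme}
if it is not a nonnegative linear combination of the other elements of
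$S$. The next fact is due to Dyer \cite{Dy}; we include a proof.

\begin{lemma}\label{dyer}
Let $S$ be the set of positive $w$-negative roots. If $\gamma\in S$ and
$\ell(s_\gamma w)=\ell(w)-1$, then $\gamma$ is extreme in $S$.
\end{lemma}

\begin{proof}
Write $w=w_1s_\beta w_2$, where $\beta$ is simple, $\gamma=w_1\beta$,
and the lengths add. By hypothesis they also add in
$s_\gamma w=w_1w_2$. So the sets
\[
P_1=\{\eta>0: w_1\eta<0\},\qquad P_2=\{\eta>0: w_2^{-1}\eta<0\}
\]
are disjoint and do not contain $\beta$. Moreover,
$w_1^{-1}(S\setminus\{\gamma\})=(-P_1)\cup s_\beta P_2$.

If $\gamma$ is not extreme, then $\beta=-p_1+s_\beta p_2$, where $p_j$
is a nonnegative combination of $P_j$ and $(p_1,p_2)\ne(0,0)$. Hence
$p_1-p_2=c\beta$ with $c$ real. The linear form
$\eta\mapsto\operatorname{ht}(w_2^{-1}\eta)$ is positive on
$P_1\cup\{\beta\}$ and negative on $P_2$, so $c>0$. The form
$\eta\mapsto\operatorname{ht}(w_1\eta)$ is positive on
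$P_2\cup\{\beta\}$ and negative on $P_1$, so $c<0$. This is a
contradiction.
\end{proof}

Let $G/B$ be the flag variety of the Kac-Moody group of $\tg$. Let
$\mathcal X_w$ be the closure of $BwB/B$, and let $\mathcal L$ be the
line bundle whose fiber at $gB$ is $(\C gv_\Lambda)^*$. We use the
following theorem of Kumar and Mathieu (see Chapter 8 of \cite{Ku}, and
\cite{M}):
\begin{itemize}
\item[(KM)] The projective variety $\mathcal X_w$ is normal, and the
natural map from the dual of the Demazure module
$\operatorname{span}(B\cdot v_\mu)$ to $H^0(\mathcal X_w,\mathcal L)$
is an isomorphism.
\end{itemize}
The next lemma is the Joseph-Polo-Mathieu presentation with only the
extreme roots retained. We prove it in the form we need.

\begin{lemma}\label{demazure}
Let $y\in\mathcal W$. Let $\fp$ be the sum of the $y$-positive root
spaces, and let $\fq\subset\fp$ be the sum of those that are also
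$w$-positive. Let $S$ be the set of $y$-positive $w$-negative roots.
Then the kernel of
\[
D=U(\fp)/U(\fp)\fq\longrightarrow L(\Lambda),\qquad\one\mapsto v_\mu,
\]
is generated over $U(\fp)$ by the vectors $x_\gamma^{n_\gamma+1}\one$
with $\gamma$ extreme in $S$.
\end{lemma}

\begin{proof}
Conjugating by a lift of $y$, we may assume that $y=1$. The
pro-unipotent radical of $B$ acts on $\mathcal X_w$ and on
$V=U(\fp)v_\mu$ through a finite-dimensional unipotent group $H$. Put
$o=wB$. The open cell $C=H\cdot o$ is a simply transitive orbit of the
unipotent group with Lie algebra $\bigoplus_{\gamma\in S}\C x_\gamma$.
Hence the pairing
\[
\langle f,a_1\cdots a_m\one\rangle=
\partial_{t_1}\cdots\partial_{t_m}
f(e^{t_1a_1}\cdots e^{t_ma_m}o)\big|_{t_1=\dots=t_m=0}
\qquad(a_j\in\fp)
\]
identifies $\C[C]$ with the graded dual of $D$. The functionals that
vanish on the kernel are the functions $go\mapsto v^*(gv_\mu)$, where
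$g\in H$ and $v^*\in V^*$.

Let $D'$ be the submodule generated by the stated vectors. It is graded
and lies in the kernel. It suffices to show that every $f\in\C[C]$
orthogonal to $D'$ comes from $V^*$. Let $\theta$ be the section of
$\mathcal L$ over $C$ whose value at $go$ sends $gv_\mu$ to $f(go)$. By
(KM), we need only show that $\theta$ has no pole along any irreducible
divisor $Z\subset\mathcal X_w\setminus C$.

Such a divisor is $\mathcal X_{s_\gamma w}$, where $\gamma\in S$ and
$\ell(s_\gamma w)=\ell(w)-1$. By Lemma \ref{dyer}, $f$ is orthogonal to
$U(\fp)x_\gamma^j\one$ for all $j>n_\gamma$. Taking Taylor
coefficients, we see that the polynomial function
\[
F(g,c)=f(ge^{cx_\gamma}o)
\]
on $H\times\C$ has degree at most $n_\gamma$ in $c$. The map
$(g,c)\mapsto ge^{cx_\gamma}o$ extends to a morphism
$\psi:H\times\mathbb P^1\to\mathcal X_w$, which maps
$H\times\{\infty\}$ onto the open cell of $Z$. The vector
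$c^{-n_\gamma}ge^{cx_\gamma}v_\mu$ is regular and nonzero at
$c=\infty$, so it trivializes $\psi^*\mathcal L^{-1}$ there. In this
trivialization $\psi^*\theta$ equals $c^{-n_\gamma}F(g,c)$. Thus
$\psi^*\theta$ is regular.

Suppose that $\theta$ had a pole along $Z$. By normality, on some open
set $O$ meeting $Z$ and trivializing $\mathcal L$ there would be a
regular function $h$ that vanishes on $Z\cap O$ and satisfies
$h\theta=1$. Then $\psi^*h\cdot\psi^*\theta=1$ on $\psi^{-1}(O)$. Both
factors are regular, and the first vanishes on the nonempty set
$\psi^{-1}(O)\cap(H\times\{\infty\})$. This is impossible.
\end{proof}

We can now carry out the reduction to rank one.

\begin{proposition}\label{reduction}
The $(\bu\oplus\fl_w)$-module $\Ker\pi$ is generated by the vectors
(\ref{rel2}) and the spaces $\Ker\pi\cap M_{w,\alpha}$, $\alpha\in E^J$.
\end{proposition}

\begin{proof}
Let $\mathcal W_J$ be the group generated by the reflections in the
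real Levi roots. Write $w=yw'$, where $y\in\mathcal W_J$ and $w'$ has
minimal length in $\mathcal W_Jw$. Every positive Levi root is
$w'$-positive. Hence a Levi root is $w$-positive if and only if it is
$y$-positive. Choose a translation $\tau\in\mathcal W$ with
\[
\tau\alpha_i=\alpha_i-p_i\delta,\qquad
p_i=0\ \ (i\in J),\qquad p_i>0\ \ (i\notin J),
\]
and put $y_N=\tau^Ny$. Since $\tau$ fixes the Levi roots, the sum of
the $y_N$-positive root spaces has the form
\[
\fp_N=\bu_N\oplus\fl_w\oplus\bu_N^-,
\]
where the roots of $\bu_N$ lie in $\Phi$ and those of $\bu_N^-$ lie in
$-\Phi$.

The element $\bar y$ permutes $\Delta^J$. For $\alpha\in\Delta^J$, the
$y_N$-positive root of least slope in $\Phi_\alpha$ is
\begin{equation}\label{beta}
\beta_\alpha=y_N(\bar y^{-1}\alpha).
\end{equation}
Its slope tends to $-\infty$ as $N\to\infty$. So the $\bu_N$ exhaust
$\bu$, and the least degree occurring in $\bu_N^-$ tends to $+\infty$.

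Take $N$ so large that every $\beta_\alpha$ is $w$-negative. The
$w$-positive part of $\fp_N$ is then
$\fq_N=\bu_w\oplus\fl_w\oplus\bu_N^-$. The set $S_N$ of $y_N$-positive
$w$-negative roots consists, for each $\alpha\in\Delta^J$, of the roots
in $\Phi_\alpha$ with slope between those of $\beta_\alpha$ and
$\gamma_\alpha$, inclusive. By the Poincar\'e-Birkhoff-Witt theorem we
may identify
\[
D_N=U(\fp_N)/U(\fp_N)\fq_N\quad\text{with}\quad
U(\bu_N)\cdot\one\subset M_w
\]
as graded $(\bu_N\oplus\fl_w)$-modules. The map $D_N\to L(\Lambda)$
then becomes the restriction of $\pi$, and the $D_N$ exhaust $M_w$.

A root strictly between $\beta_\alpha$ and $\gamma_\alpha$ is a
positive combination of these two. Also, (\ref{beta}) is linear in
$\alpha$, so $\beta_\alpha$ can be extreme in $S_N$ only if
$\alpha\in E^J$. Lemma \ref{demazure} therefore gives
\begin{equation}\label{kernelN}
\Ker\pi\cap D_N=\sum_\gamma
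U(\bu_N)\,U(\fl_w)\,U(\bu_N^-)\,x_\gamma^{n_\gamma+1}\one ,
\end{equation}
where $\gamma$ runs through the $\gamma_\alpha$ with
$\alpha\in\Delta^J$ and the $\beta_\alpha$ with $\alpha\in E^J$.

Let $\gamma=\gamma_\alpha$. The vector $x_\gamma^{n_\gamma+1}\one$ does
not depend on $N$. The roots of $\bu_N^-$ have finite parts in a fixed
finite set, and their degrees tend to $+\infty$. By (W1), $\bu_N^-$
annihilates this vector for large $N$.

Let $\gamma=\beta_\alpha$ with $\alpha\in E^J$. Consider a nonzero
homogeneous vector of $U(\bu_N^-)x_\gamma^{n_\gamma+1}\one$, and let
$\eta$ be the finite part of its weight. Both $\eta$ and
$(n_\gamma+1)\alpha-\eta$ lie in the cone generated by $\Delta^J$.
Since $\alpha$ spans an extreme ray, $\eta$ lies on that ray. For the
same reason, a monomial of $M_w$ whose weight has finite part $\eta$
has all its factors in $\bn_\alpha$. Thus
\[
U(\bu_N^-)x_\gamma^{n_\gamma+1}\one\subset\Ker\pi\cap M_{w,\alpha}.
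\]
The proposition now follows from (\ref{kernelN}) by letting
$N\to\infty$.
\end{proof}

The same construction supplies maps that will take the place of the
intertwining operators of \cite{CalLM3}. When $J=\emptyset$ we have
$y=1$, and $\fl_w$ is the sum of the positive imaginary root spaces.

\begin{corollary}\label{maps}
Let $J=\emptyset$. Let $v'$ be a vector in a standard module that is
annihilated by $\bu_w$ and $\fl_w$. Suppose that
$x_\gamma^{n_\gamma(\mu)+1}v'=0$ for all $\gamma=\gamma_\alpha$ and,
for infinitely many $N>0$, for
$\gamma=\tau^N\alpha_1,\dots,\tau^N\alpha_l$. Then there is an
$\bn$-module map $W(\mu)\to U(\bn)v'$ with $v_\mu\mapsto v'$. In
particular, this applies to an extremal vector $v'=v_{\mu'}$ if
$n_\gamma(\mu')\le n_\gamma(\mu)$ for all $\gamma\in\Phi$.
\end{corollary}

\begin{proof}
For large $N$ the algebra $\bu_N^-$ annihilates $v'$, and hence so does
$\fq_N$. For infinitely many $N$, the resulting $\fp_N$-module map
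$D_N\to U(\fp_N)v'$ vanishes on (\ref{kernelN}). So the $\bn$-module
map $M_w\to U(\bn)v'$ vanishes on $\Ker\pi$.
\end{proof}

For the rest of this section $\tg$ is of type $A_2^{(2)}$, and we drop
the subscript $\alpha$ from $x$, $y$, $X$ and $R$. For $s\in\frac12\Z$
let $\gamma_s\in\Phi_\alpha$ be the root of slope $s$, and put
\[
\xi_s=x(s),\ \ c_s=1\quad(s\in\Z),\qquad\quad
\xi_s=y(2s),\ \ c_s=2\quad(s\notin\Z).
\]
We say that the weight $\nu\alpha+m\delta$ has \emph{charge} $\nu$, so
that $\xi_s$ has charge $c_s$. The elements $w\in\mathcal W$ correspond
bijectively to the possible slopes $s$ of $\gamma_\alpha$, and we write
$M_s$ for $M_w$. For $n\ge-1$, let $\tW_s(n)$ be the quotient of $M_s$
by the $\bn$-submodule generated by $\xi_s^{n+1}\one$ and the
coefficients of $R(z)\one=X_{k+1}(z)\one$.

\begin{lemma}\label{iota}
Let $0\le c_sn\le k$ and $n'=\lfloor(k-c_sn)/c_{s-1/2}\rfloor$. Then
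$R(z)$ vanishes on $\tW_s(n)$, and there is an $\bn$-module map
\[
\iota_{s,n}:\tW_{s-1/2}(n')\longrightarrow\tW_s(n),\qquad
\one\mapsto\xi_s^n\one .
\]
Its cokernel is $\tW_s(n-1)$, and it is an isomorphism if $n=0$.
\end{lemma}

\begin{proof}
Let $V=\tW_s(n)$. We have $(z+z')^{k+1}[R(z),x(z')]=0$. So $R(z)v=0$
implies that $(z+z')^{k+1}R(z)x(z')v=0$ in $V((z))((z'))$, and on this
space multiplication by $z+z'$ is injective. Since the $x(m)$ generate
$\bn$, it follows that $R(z)=0$ on $V$.

By (W2) and the definition of $V$, the vector $\xi_s^n\one\in V$ is
annihilated by $\xi_{s'}$ for all $s'\ge s$. To construct $\iota_{s,n}$
it remains to show that
\begin{equation}\label{need}
\xi_{s-1/2}^{\,n'+1}\,\xi_s^n\,\one=0\quad\text{in }V .
\end{equation}
Let $\eta$ be the weight of this monomial. Its charge $\nu$ exceeds
$k$, so $X_\nu(z)\one=0$ in $V$ by (\ref{higher}).

We use the basis of $M_s$ formed by the monomials whose slopes weakly
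increase from left to right. The linear form with $\delta\mapsto1$ and
$\alpha\mapsto\frac12-s$ is positive on $\gamma_s$, zero on
$\gamma_{s-1/2}$, and negative on the roots of smaller slope. Hence a
basis monomial of weight $\eta$ either ends in $\xi_s^{n+1}$ or is the
monomial in (\ref{need}). So it suffices to show that this last
monomial has a nonzero coefficient in $X_\nu(z)\one\in M_s((z))$.

Let $m$ be the integer among $s$ and $s-\frac12$, and let $e=2m\pm1$ be
twice the other one. Put $A=x(m)$ and $Y=y(e)$. Let $\bn_<$ be the span
of the $\xi_{s'}$ with $s'<s-\frac12$, and consider the projection
\[
\varphi:M_s\longrightarrow M_s/\bn_<M_s=\C[A,Y].
\]
It factors through the quotient module in which $y(j)=0$ for all
$j\neq e$. Write $x(z)=x^-(z)+x^+(z)$, where $x^-$ contains the $x(j)$
with $j<e/2$ and $x^+$ those with $j>e/2$. On that quotient module each
half is commutative, and
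\[
(z_1+z_2)[x^+(z_1),x^-(z_2)]=z_1z_2^{-e}(-z_2/z_1)^{(e+1)/2}\,Y .
\]
For $j>m$ the element $x(j)$ annihilates $\one$, and for $j<m$ it lies
in $\bn_<$. So after $\varphi$ is applied, only $x(m)$ contributes to a
normally ordered product. Wick's formula gives
\[
\varphi(X_\nu(z)\one)=\sum_{0\le 2b\le\nu}
\frac{\nu!}{2^b\,b!\,(\nu-2b)!}
\Big(\frac{(-1)^{(e+1)/2}}{2}\,Yz^{-e}\Big)^b(Az^{-m})^{\nu-2b}.
\]
Every monomial of charge $\nu$ in $A$ and $Y$ occurs with a nonzero
coefficient. This proves (\ref{need}).

The assertion about the cokernel is clear. If $n=0$, the generator of
$\tW_{s-1/2}(n')$ satisfies the defining relations of $\tW_s(0)$, and
this gives the inverse map.
\end{proof}

\section{Presentations of the principal subspaces}

We return to an arbitrary affine Lie algebra. We state the general
theorem and its specialization to principal subspaces, and then give
the proof and three further special cases.

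\begin{theorem}\label{main}
For every affine Lie algebra $\tg$, every dominant integral weight
$\Lambda$ of positive level, every $w\in\mathcal W$ and every proper
subset $J\subset\{1,\dots,l\}$,
\[
\Ker\pi=I,\qquad\text{that is,}\qquad W^J(w\Lambda)\simeq M_w/I .
\]
If $J=\emptyset$, the vectors (\ref{rel1}) and (\ref{rel2}) generate
$\Ker\pi$ already over $U(\bn)$.
\end{theorem}

Take $J=\emptyset$ and $w=1$, and identify $M_w$ with $U(\bn_-)$. Let
$R^i_m\in U(\bn_-)$ be the coefficient of $z^m$ in
$R_{\alpha_i}(z)\one$. If $\alpha_i$ is not exceptional, this is the
coefficient of $z^m$ in
$\big(\sum_{j>0}x_{\alpha_i}(-j)z^j\big)^{k_{\alpha_i}+1}$. The roots
$\gamma_\alpha$ and the integers $n_\alpha^\Lambda=
n_{\gamma_\alpha}(\Lambda)$ are as follows:
\[
\begin{array}{c|c|c}
\text{slopes in }\Phi_\alpha&\gamma_\alpha&n^\Lambda_\alpha\\ \hline
\Z&\alpha-\delta&k_\alpha-\langle\Lambda,\alpha^\vee\rangle\\
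r\Z&\alpha-r\delta&k_\alpha-\langle\Lambda,\alpha^\vee\rangle\\
\frac12\Z&2\alpha-\delta&\frac12(k-\langle\Lambda,\alpha^\vee\rangle)
\end{array}
\]
In this case Theorem \ref{main} becomes the following statement, which
is (\ref{intro}) when $r=1$.

\begin{theorem}\label{principal}
For every standard module $L(\Lambda)$ of positive level, the
annihilator of $v_\Lambda$ in $U(\bn)$ is
\[
\Ker f_\Lambda=U(\bn)\bn_++\sum_{i=1}^l\sum_{m>0}U(\bn)R^i_m
+\sum_{\alpha\in\Delta_+}U(\bn)\,
x_{\gamma_\alpha}^{\,n^\Lambda_\alpha+1}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $J=\emptyset$, then $\fl_w$ preserves the span of the vectors
(\ref{rel1}) by (\ref{heis}), and it annihilates the vectors
(\ref{rel2}) by (W2). So the last assertion follows from the first.

By Lemma \ref{easy} and Proposition \ref{reduction}, it is enough to
prove the following for each $\alpha\in E^J$: the $\bn_\alpha$-module
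$\Ker\pi\cap M_{w,\alpha}$ is generated by the coefficients of
$R_\alpha(z)\one$ and by $x_{\gamma_\alpha}^{n+1}\one$, where
$n=n_{\gamma_\alpha}$. The $w$-positive roots of $\tg_\alpha$ form a
positive system, conjugate to the standard one under the Weyl group of
$\tg_\alpha$. Its simple roots are $-\gamma_\alpha$ and the successor
of $\gamma_\alpha$ in $\Phi_\alpha$. The vector $v_\mu$ is a highest
weight vector for this system. It therefore generates a standard
$\tg_\alpha$-module of level $k_\alpha$, in which it is extremal. So we
may assume that $\tg=\tg_\alpha$ and $J=\emptyset$.

\smallskip
\emph{Type $A_1^{(1)}$.} A shift $x_\alpha(m)\mapsto x_\alpha(m+p)$
extends to an automorphism of $[\tg,\tg]$, and it multiplies
$x_\alpha(z)$ by a power of $z$. So we may assume that
$\gamma_\alpha=\alpha-\delta$, and then $v_\mu$ is a highest weight
vector of weight $n\Lambda_0+(k-n)\Lambda_1$. By the main theorem of
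\cite{CalLM2}, its annihilator in
$\C[x_\alpha(-1),x_\alpha(-2),\dots]$ is generated by
$x_\alpha(-1)^{n+1}$ and the coefficients of
$\big(\sum_{j>0}x_\alpha(-j)z^j\big)^{k+1}$. This is the required
statement.

\smallskip
\emph{Type $A_2^{(2)}$.} We use the notation of Lemma \ref{iota}. Call
$(s,n)$ \emph{admissible} if
\[
k=c_sn+c_{s-1/2}\,n'\quad\text{with integers }n,n'\ge0 .
\]
The pairs $(w,\Lambda)$ of level $k$, with $\Lambda$ taken modulo
$\C\delta$, correspond to the admissible pairs by
\[
\langle\mu,\gamma_s^\vee\rangle=-n,\qquad
\langle\mu,\gamma_{s+1/2}^\vee\rangle=n'.
\]
The reflection in $\gamma_s$ sends $\gamma_{s+1/2}$ to
$-\gamma_{s-1/2}$. So the extremal vector $\xi_s^nv_\mu$ belongs to the
admissible pair $(s-\frac12,n')$. Let $\mathcal K_s(n)$ be the kernel
of $\tW_s(n)\to W(\mu)$. We must show that all these kernels are zero.

Suppose that they are not. Among the weights occurring in any of them,
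choose $\eta=\nu\alpha+m\delta$ of least charge $\nu$; clearly $\nu>0$.
By (W2), $\eta$ can occur in $M_s$ only if $s\ge m/\nu$. So there is a
lexicographically least admissible pair $(s,n)$ for which
$\mathcal K_s(n)$ contains a vector $a\neq0$ of weight $\eta$.

Write $c'=c_{s-1/2}=\langle\alpha,\gamma_s^\vee\rangle$ and
$j=\max(n-c',0)$. Define a smaller admissible pair by
\[
(s^-,n^-)=\begin{cases}(s,\,n-c')&\text{if }n\ge c',\\
(s-\frac12,\,\lfloor k/c'\rfloor)&\text{if }n<c'.\end{cases}
\]
Then $\tW_{s^-}(n^-)=\tW_s(j)$, where in the second case we use the
isomorphism $\iota_{s,0}$. Modulo $\C\delta$, the extremal weight
$\mu^-$ of this pair is $\mu+\alpha$ if $n>0$, and $\mu$ if $n=0$. Thus
$n_\gamma(\mu^-)\le n_\gamma(\mu)$ for all $\gamma\in\Phi$, and
Corollary \ref{maps} gives a map $W(\mu)\to W(\mu^-)$ with
$v_\mu\mapsto v_{\mu^-}$. Hence the image of $a$ in $\tW_s(j)$ lies in
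$\mathcal K_{s^-}(n^-)$, and it is zero by the choice of $(s,n)$. It
follows that $n>0$ and that
\[
a=b\,\xi_s^{\,j+1}\one
\]
for a homogeneous $b\in U(\bn)$ of charge less than $\nu$.

We claim that $a\in U(\bn)\xi_s^n\one$. This is clear if $j+1=n$. The
only other possibility is that $s\in\Z$, $n\ge2$ and $j+1=n-1$. In that
case consider $v'=x(s)v_\mu$. It is annihilated by $x(s)^{n+1}$, and by
(W2) it is annihilated by $\bu_w$ and $\fl_w$. Take the translation
$\tau$ with $\tau\alpha=\alpha-\delta$. If $N\equiv s\pmod 2$, then
$x(-N)$ commutes with $x(s)$ by (\ref{bracket}). So every power of
$x(-N)$ that annihilates $v_\mu$ also annihilates $v'$. By Corollary
\ref{maps}, $W(\mu)$ has an $\bn$-endomorphism with
$v_\mu\mapsto x(s)v_\mu$. Applying it to $b\,x(s)^{n-1}v_\mu=0$ gives
\[
b\,x(s)^nv_\mu=0 .
\]
So $b\one\in\mathcal K_{s-1/2}(n')$, and by the minimality of $\nu$ we
have $b\one=0$ in $\tW_{s-1/2}(n')$. Since
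$\lfloor(k-n+1)/2\rfloor=n'$, this module is also the source of
$\iota_{s,n-1}$. Hence $b\,x(s)^{n-1}\one=0$ in $\tW_s(n-1)$, which is
the claim.

We may therefore write $a=b'\xi_s^n\one$, with $b'$ homogeneous of
charge less than $\nu$. Then $b'\xi_s^nv_\mu=0$, so
$b'\one\in\mathcal K_{s-1/2}(n')$. By the minimality of $\nu$ we have
$b'\one=0$, and so $a=\iota_{s,n}(b'\one)=0$. This contradiction
completes the proof.
\end{proof}

For the types considered in \cite{CalLM3} we can say which roots are
needed in the last sum of (\ref{intro}).

\begin{corollary}\label{minimal}
Let $r=1$ and let $\g$ be of type $A$, $D$ or $E$. Put
$Z=\{j: 1\le j\le l,\ \langle\Lambda,\alpha_j\rangle=0\}$ and
\[
\Gamma_\Lambda=\{\alpha\in\Delta_+:\langle\Lambda,\alpha\rangle>0,\ \
\alpha-\alpha_j\notin\Delta\text{ for all }j\in Z\}.
\]
Then the last sum in (\ref{intro}) may be restricted to
$\alpha\in\Gamma_\Lambda$, and no further term of that sum may be
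omitted.
\end{corollary}

\begin{proof}
Let $\alpha\in\Delta_+$ and $n=k+1-\langle\Lambda,\alpha\rangle\ge1$.
Suppose that $\beta=\alpha-\alpha_j$ is a root for some $j\in Z$. Then
the relation for $\beta$ has the same exponent $n$, and
$x_{\alpha_j}(0)^nx_\beta(-1)^n\one$ is a nonzero multiple of
$x_\alpha(-1)^n\one$. By induction on the height, all such $\alpha$ may
be omitted. A remaining root outside $\Gamma_\Lambda$ is supported in
$Z$, and so it is a simple root $\alpha_j$. Its relation
$x_{\alpha_j}(-1)^{k+1}$ is $R^j_{k+1}$.

Now let $\alpha\in\Gamma_\Lambda$, so that $n\le k$. Write
$\eta\le\alpha$ if $\alpha-\eta\in\sum_{i=1}^l\Z_{\ge0}\alpha_i$. Let
$V$ be the quotient $\bn$-module of $W(\Lambda_0)$ that retains only
the weights with finite part $\le\alpha$, and let $v$ be its generator.
Consider $v^{\otimes n}\in V^{\otimes n}$. This vector is annihilated
by $\bn_+$, and also by every $R^i_m$, because $x_{\alpha_i}(z)^2=0$ on
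$V$. It is annihilated by $x_\beta(-1)^{n+1}$ for all
$\beta\in\Delta_+$, and by $x_\beta(-1)$ unless $\beta\le\alpha$. But
$x_\alpha(-1)^nv^{\otimes n}\ne0$.

So it remains to check that
$\langle\Lambda,\beta\rangle<\langle\Lambda,\alpha\rangle$ for every
positive root $\beta<\alpha$. If this failed, $\alpha-\beta$ would be
supported in $Z$. Since $\langle\alpha,\alpha-\beta\rangle\ge1$, we
would have $\langle\alpha,\alpha_j\rangle>0$ for some $j\in Z$. As
$\alpha\neq\alpha_j$, the difference $\alpha-\alpha_j$ would be a root,
contrary to $\alpha\in\Gamma_\Lambda$.
\end{proof}

\begin{remark}
At level one, $\Gamma_{\Lambda_0}=\emptyset$ and
$\Gamma_{\Lambda_i}=\{\alpha_i\}$, and we recover Theorem 4.2 of
\cite{CalLM3}. For $\mathfrak{sl}(l+1)$ and $\Lambda=\sum k_i\Lambda_i$,
the set $\Gamma_\Lambda$ consists of the roots
$\alpha_a+\dots+\alpha_b$ with $1\le a\le b\le l$ and $k_ak_b\neq0$.
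\end{remark}

Let $w_0$ be the longest element of the Weyl group of $\Delta$. For
$w=w_0$ the simple roots suffice, in every type.

\begin{corollary}\label{opposite}
Let $J=\emptyset$ and $w=w_0$. Then $\Ker\pi$ is generated over
$U(\bn)$ by the coefficients of $R_{\alpha_i}(z)\one$ and the vectors
$x_{\alpha_i}(0)^{1-\langle\mu,\alpha_i^\vee\rangle}\one$, for
$i=1,\dots,l$.
\end{corollary}

\begin{proof}
Here $\gamma_\alpha=\alpha$. The stated powers of the simple root
vectors are the defining relations, over the positive nilpotent
subalgebra of $\g_{(0)}$, of the finite-dimensional irreducible
$\g_{(0)}$-module with lowest weight $\mu$. They therefore imply the
other relations (\ref{rel2}).
\end{proof}

After conjugation by $w_0$, this describes the space generated from
$v_\Lambda$ by the negative root currents. In type $A$ it is the
presentation used in \cite{AKS}.

Finally, let $r=1$, and let $J$ omit a single simple root, which has
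coefficient $1$ in the highest root $\vartheta$. The nilradical
$\mathfrak u=\bigoplus_{\alpha\in\Delta^J}\C x_\alpha$ is then abelian.
It is an irreducible module, of highest weight $\vartheta$, for the
Levi subalgebra $\fl\subset\g$. The space $W^J(\Lambda)$ is a subspace
of Feigin-Stoyanovsky type. For $p\in S(\mathfrak u)$, let $p(z)$ be
obtained from $p$ by substituting $\sum_{j>0}x(-j)z^j$ for each
$x\in\mathfrak u$.

\begin{corollary}\label{abelian}
In this setting $W^J(\Lambda)$ is the quotient of
$S(\mathfrak u\otimes t^{-1}\C[t^{-1}])$ by the ideal generated by the
coefficients of the series $p(z)$, for
$p\in U(\fl)\cdot x_\vartheta^{k+1}$, and by the spaces
\[
U(\fl\cap\mathfrak n)\cdot
x_\alpha(-1)^{k_\alpha+1-\langle\Lambda,\alpha^\vee\rangle},
\qquad\alpha\in\Delta^J .
\]
Here the dots denote the adjoint action.
\end{corollary}

\begin{proof}
Take $w=1$, so that
$\fl_w=(\fl\cap\mathfrak n)\oplus\fl\otimes t\C[t]$. The stated ideal
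lies in $\Ker\pi$, by Lemma \ref{easy} and by commuting the identity
$R_\vartheta(z)=0$ with $\fl$. The set $\Delta^J$ lies in the convex
hull of the orbit of $\vartheta$ under the Weyl group of $\fl$. So
$E^J$ is contained in this orbit, and the ideal contains (\ref{rel1})
and (\ref{rel2}). For $a\in\fl$ and $m\ge0$ we have
$(a\otimes t^m)\cdot p(z)=z^m(a\cdot p)(z)$. Also, $\fl\otimes t\C[t]$
annihilates $S(\mathfrak u\otimes t^{-1})$. Hence the ideal is stable
under $\fl_w$, and it contains $I=\Ker\pi$.
\end{proof}

\section{Exact sequences and $q$-difference equations}

In this section $J=\emptyset$, and we compare the presentations
attached to neighboring weights. For a simple root $\alpha_i$ that is
not exceptional, let $\lambda_i$ be the weight that vanishes on $K$ and
$d$ and satisfies $\langle\lambda_i,\alpha_j^\vee\rangle=\delta_{ij}$
for $1\le j\le l$. Its value on the remaining simple coroot
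$\alpha_0^\vee$ is a negative integer.

\begin{theorem}\label{exact}
{\rm (i)} Let $\mu=w_0\Lambda$, and suppose that
$\langle\mu,\alpha_i^\vee\rangle<0$. Then there is an exact sequence of
$\bn$-modules
\[
0\longrightarrow W(s_{\alpha_i}\mu)\longrightarrow W(\mu)
\longrightarrow W(\mu+\lambda_i)\longrightarrow0 .
\]
{\rm (ii)} Let $r=1$. Suppose that $\lambda_i$ is minuscule and that
$\Lambda+\lambda_i$ is dominant. Then there is an exact sequence of
$\bn$-modules
\[
\bigoplus_{\alpha\in\Delta_+,\ \langle\lambda_i,\alpha^\vee\rangle=1}
W(s_{\alpha-\delta}\Lambda)\longrightarrow W(\Lambda)
\longrightarrow W(\Lambda+\lambda_i)\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
In (i), the weight $w_0(\mu+\lambda_i)$ is dominant integral of level
$k$. By Corollary \ref{opposite}, the presentations of $W(\mu)$ and
$W(\mu+\lambda_i)$ differ only in that the exponent of
$x_{\alpha_i}(0)$ drops by one. So the kernel of the natural surjection
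is generated by
$x_{\alpha_i}(0)^{-\langle\mu,\alpha_i^\vee\rangle}v_\mu$, which is
extremal of weight $s_{\alpha_i}\mu$. Part (ii) follows in the same way
from Theorem \ref{principal}. There the exponent of $x_\alpha(-1)$
drops by $\langle\lambda_i,\alpha^\vee\rangle\in\{0,1\}$.
\end{proof}

\begin{remark}
Part (i) gives the following identity of formal characters:
\[
\ch W(\mu)=\ch W(s_{\alpha_i}\mu)+e^{-\lambda_i}\ch W(\mu+\lambda_i).
\]
At level one in untwisted types $A$, $D$, $E$, the sequence in (i) is,
up to a shift automorphism of $\bn$, the sequence of principal
subspaces in Theorem 5.1 of \cite{CalLM3}. We do not claim that these
identities determine the characters in general.
\end{remark}

For $A_2^{(2)}$ we do obtain a complete system, by including the
modules $\tW_s(n)$ for nonadmissible pairs.

\begin{theorem}\label{exactA22}
In the notation of Lemma \ref{iota}, the sequence
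\[
0\longrightarrow\tW_{s-1/2}(n')\xrightarrow{\ \iota_{s,n}\ }\tW_s(n)
\longrightarrow\tW_s(n-1)\longrightarrow0
\]
is exact whenever $0\le c_sn\le k$.
\end{theorem}

\begin{proof}
Only the injectivity of $\iota_{s,n}$ is left to prove. If $(s,n)$ is
admissible, then by Theorem \ref{main} this map is the inclusion
$W(s_{\gamma_s}\mu)\subset W(\mu)$. Otherwise $s\in\Z$ and $(s,n+1)$ is
admissible. By (W2) and the first assertion of Lemma \ref{iota}, there
is a map $\tW_s(n)\to\tW_s(n+1)$ with $\one\mapsto\xi_s\one$. Its
composite with $\iota_{s,n}$ is the injective map $\iota_{s,n+1}$.
\end{proof}

Let $S_n(x,q)$ and $T_n(x,q)$ be the graded dimensions of $\tW_0(n)$
and $\tW_{-1/2}(n)$, where the weight $\nu\alpha-m\delta$ contributes
$x^\nu q^m$. By Theorem \ref{principal}, the modules $\tW_{-1/2}(n)$
with $0\le 2n\le k$ are the principal subspaces of all the standard
$A_2^{(2)}$-modules of level $k$.

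\begin{corollary}\label{basis}
With $S_{-1}=T_{-1}=0$, we have
\begin{align*}
S_n(x,q)&=S_{n-1}(x,q)+x^n\,T_{\lfloor(k-n)/2\rfloor}(x,q),
&&0\le n\le k,\\
T_n(x,q)&=T_{n-1}(x,q)+(x^2q)^n\,S_{k-2n}(xq,q),&&0\le 2n\le k .
\end{align*}
Moreover, let $\Lambda$ have level $k$ and
$\langle\Lambda,\alpha^\vee\rangle=k-2n$. Then $W(\Lambda)$ has a basis
consisting of the finite monomials
\[
\cdots x(-2)^{a_2}\,y(-3)^{b_2}\,x(-1)^{a_1}\,y(-1)^{b_1}\cdot v_\Lambda
\]
whose exponents satisfy
\[
b_1\le n,\qquad a_j+2b_j\le k,\qquad a_j+2b_{j+1}\le k\qquad(j\ge1).
\]
\end{corollary}

\begin{proof}
The recursions are Theorem \ref{exactA22} for $s=0$ and $s=-\frac12$.
For the second one we identify $\tW_{-1}(n)$ with $\tW_0(n)$ by the
automorphism $x(m)\mapsto x(m+1)$, $y(m)\mapsto-y(m+2)$ of $\bn$.

By the same theorem, $\tW_s(n)$ is filtered by the submodules generated
by the vectors $\xi_s^j\one$, $0\le j\le n$. The successive quotients
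are $\tW_{s-1/2}(\lfloor(k-c_sj)/c_{s-1/2}\rfloor)$. We iterate this,
starting from $s=-\frac12$. By (W2), in any fixed weight only the
generators of the quotients contribute after finitely many steps. These
generators are represented by the stated monomials.
\end{proof}

\end{document}
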